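\documentclass{llncs}
\usepackage{amsmath,amssymb,paralist,fullpage}
\usepackage[ruled,linesnumbered]{algorithm2e}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\WMax}{\mathsf{Win}_{\mathrm{Max}}}
\newcommand{\WMin}{\mathsf{Win}_{\mathrm{Min}}}
\newcommand{\En}{\mathsf{E}}
\newcommand{\up}{\mathsf{up}}
\newcommand{\down}{\mathsf{down}}
\newcommand{\Compose}{\mathsf{Compose}}
\newcommand{\Solve}{\mathsf{Solve}}
\newcommand{\Test}{\mathsf{Test}}
\newcommand{\Winners}{\mathsf{Winners}}

\title{Subquadratic Algorithms for Quantitative Games\\ in Constant Treewidth Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study two-player games with parity, mean-payoff, ratio and energy objectives on graphs of
constant treewidth, a class that contains the control-flow graphs of structured programs.
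Write $n$ for the number of nodes, $t$ for the treewidth, and $W$ for the largest magnitude of a weight.
Near-linear algorithms are known on these graphs for a single player. For two players, the known
bounds are quadratic or worse already for $W=1$, and the recent polynomial-time algorithms for
general graphs have exponents of $40$ or more.
We obtain three results.
First, parity games with any number of priorities can be solved in time $n^{2-1/t+o(1)}$.
Second, the minimum initial credits of an energy game can be computed in time $(nW)^{2-2/(2t+1)+o(1)}$,
and the values of a mean-payoff game in time $(n^2W)^{1-1/(4t-1)+o(1)}$, improving on
$O(n^2W)$ and $O(n^3W)$. For small weights these bounds are truly subquadratic for every $t$.
Both problems can also be solved in time $n^{2+o(1)}$ whenever the weights have $n^{o(1)}$ bits.
Third, for non-negative weights, all mean-payoff and ratio values can be approximated within a
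factor $1+\epsilon$ in time $n\cdot\epsilon^{-2t}$, up to polylogarithmic factors.
All algorithms are deterministic.
\end{abstract}

\section{Introduction}

\noindent{\bf Verification vs synthesis.}
In quantitative verification a system is a weighted graph, and one asks for its best or worst trace.
In synthesis, a controller makes some of the choices and a hostile environment makes the others.
The graph then becomes a game between two players, Max and Min, and the question is what the
controller can enforce.

\smallskip\noindent{\bf Important objectives.}
In \emph{mean-payoff} games the players compete over the long-run average weight~\cite{EM79,ZP96}.
In \emph{ratio} games, which arise in the synthesis of robust systems, they compete over the
quotient of two such averages~\cite{BGHJ09}.
In \emph{energy} games the weights charge and drain a resource, and one asks for the
\emph{minimum initial credit} with which Max never runs out of it~\cite{BFLMS08}.
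\emph{Parity} games express $\omega$-regular specifications and $\mu$-calculus model
checking~\cite{EJ91}.

\smallskip\noindent{\bf Treewidth of graphs.}
Structured programs have control-flow graphs of constant treewidth~\cite{Thorup98}.
Chatterjee, Ibsen-Jensen and Pavlogiannis~\cite{CIP15} solved the one-player mean-payoff, ratio and
minimum initial credit problems on such graphs in near-linear time.
Their method replaces a subgraph by the distances between its boundary nodes.
With two players a subgraph has no such short description. Each strategy gives its own trade-off
between the boundary nodes, and many of these trade-offs can be incomparable.
Listing all of them takes polynomial time for parity games~\cite{Obdrzalek03}, but the exponent
grows with the treewidth. We ask how much of the one-player efficiency can be kept.

\begin{table}
\small\renewcommand{\arraystretch}{1.35}
\centerline{
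\begin{tabular}{|l|c|c|}
\hline
Problem & Existing & {\bf Our result}\\
\hline\hline
Parity, winner & $n\cdot d^{O(t)}$~\cite{FS11},\quad $O(n^{41})$~\cite{Comin26}
 & $n^{2-1/t+o(1)}$ [Thm~\ref{thm:winner}]\\
\hline
Mean-payoff, is the value $\geq 0$? & $O(n^2W)$~\cite{BCDGR11},\quad $O(n^{58.7})$~\cite{Comin26}
 & $(nW)^{2-1/t+o(1)}$ [Thm~\ref{thm:winner}]\\
\hline
Mean-payoff, value & $O(n^3W)$~\cite{CR17},\quad $O(n^{58.7})$~\cite{Comin26}
 & $(n^2W)^{1-1/(4t-1)+o(1)}$ [Thm~\ref{thm:value}]\\
\hline
Minimum initial credit & $O(n^2W)$~\cite{BCDGR11}
 & $(nW)^{2-2/(2t+1)+o(1)}$ [Thm~\ref{thm:credit}]\\
\hline
Mean-payoff, value $\pm\,\epsilon W$ & $O(n^2/\epsilon)$~\cite{ZP96}
 & $n\,\epsilon^{-2t}\log^{O(1)}(nW/\epsilon)$ [Cor~\ref{cor:additive}]\\
\hline
\end{tabular}}
\caption{Running times for two-player games with $n$ nodes and constant treewidth $t$, with $d$
priorities or weights of magnitude at most $W$. Our algorithms answer for all nodes.
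The three middle problems are also solved in time $n^{2+o(1)}$ if $\log W=n^{o(1)}$.}\label{tab:results}
\end{table}

\noindent{\bf Previous results and our contributions.}
We state the earlier bounds for $n$ nodes and $m$ edges. Constant treewidth implies $m=O(n)$.

\smallskip\noindent{\em Previous results.}
Value iteration computes minimum initial credits in $O(mnW)$ time~\cite{BCDGR11} and mean-payoff
values in $O(mn^2W)$ time~\cite{CR17}. It approximates the values within $\epsilon W$ in
$O(mn/\epsilon)$ time~\cite{ZP96}; for multiplicative approximation see~\cite{BEFGMM18}.
Quasi-polynomial algorithms were found for parity games~\cite{CJKLS17} and later for mean-payoff
games~\cite{OAIquasi}, and OpenAI has recently placed both problems in polynomial time~\cite{OAIlp}.
Using work of Hajiaghayi and Mittal, Comin~\cite{Comin26} derives the explicit bounds
$O(m+n^{41})$ for parity games and $O(m+n^{58.7})$ for mean-payoff games.
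For treewidth $t$, Obdr\v{z}\'alek~\cite{Obdrzalek03} gave the first polynomial algorithm for parity
games, and Fearnley and Schewe~\cite{FS11} improved it to $n\cdot d^{O(t)}$ for $d$ priorities.
A quasi-polynomial algorithm for stochastic games of constant treewidth appears in~\cite{CMSS23}.
We are not aware of an earlier bound $n^{2-\Omega(1)}$, valid for every constant treewidth, for any
problem of Table~\ref{tab:results}, even when $W=1$.

\smallskip\noindent{\em Our contributions.} We prove the following for every constant $t\geq1$.
\begin{compactenum}
\item \emph{Parity games.} The winner of every node can be found in time $n^{2-1/t+o(1)}$, however
many priorities there are. The exponent thus stays below $2$ as the treewidth grows.
\item \emph{Exact values and credits.} The mean-payoff, ratio and minimum initial credit problems
have truly subquadratic algorithms for small weights. For mean-payoff and energy games it suffices
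that $W\leq n^{c}$ for a constant $c<1/(2t)$. For weights of $n^{o(1)}$ bits, all three problems
are solved in time $n^{2+o(1)}$.
\item \emph{Approximate values.} Mean-payoff and ratio games with non-negative weights have a
near-linear time approximation scheme. For mean-payoff games with arbitrary signs the error is
additive.
\end{compactenum}
Our exact algorithms do not reach the near-linear bounds of the one-player case, and we leave open
whether large weights also allow subquadratic time. The results are asymptotic. The hidden factors
are large, and we have not implemented the algorithms.

\smallskip\noindent{\bf Technical contributions.}
\begin{compactenum}
\item \emph{Solving a game without summarizing its parts.}
Suppose that a game consists of $k$ parts, each with a constant number of exits. We show that it can
be solved with $k^2$ questions to the parts, up to polylogarithmic factors. A question asks whether
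Min can enforce given bounds on the weight accumulated up to each exit.
Such vectors of bounds, and games in which one player announces a vector and the other picks an exit,
come from~\cite{Obdrzalek03,FS11}.
Our counting argument adapts the classical proof that decision-tree depth is at most the product of
the two certificate complexities~\cite{BI87,Tardos89}.
That proof needs opposite certificates to share a question. Here they only contain vectors that
contradict each other, and we create a shared question by rounding both vectors dyadically.
Polynomial query bounds for related fixed-point problems were obtained in~\cite{CLY24} by a
different method.
\item \emph{Recursion and tabulation.}
Applying the first result recursively gives time $n^{2+o(1)}$. A general game solver is needed only
on very small auxiliary games, so its exponent does not matter.
The recursion reaches the small subgraphs so often that it pays to precompute all their answers, in
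the manner of the Four Russians technique, and this takes the exponent below $2$.
For approximation we precompute the answers of all subgraphs on a geometric grid, as is done for
Pareto sets~\cite{PY00}.
\end{compactenum}

\section{Definitions}\label{sec:def}

\noindent{\bf Game graphs.}
A \emph{game graph} is a directed graph $G=(V,E)$ in which every node has an outgoing edge and is
owned by Max or by Min. A \emph{strategy} $\sigma$ of a player selects one outgoing edge at each node
of that player. Deleting the other outgoing edges of these nodes gives the graph $G^\sigma$.
Paths and cycles may repeat nodes unless they are called simple.

\smallskip\noindent{\bf Sum games and parity games.}
A \emph{game} $(G,w)$ is a game graph with weights $w:E\to S$. The set $S$ carries an operation
$\oplus$ and a total order $\preceq$, and each $z\in S$ has a \emph{complement} $\bar z\in S$.
We use two instances.
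\begin{compactenum}
\item In a \emph{sum game}, $S=\mathbb Z$, $\oplus$ is addition, $\preceq$ is $\leq$, and $\bar z=-z-1$.
\item In a \emph{parity game}, $S=\mathbb N$ is the set of priorities, $\oplus$ is the usual maximum,
and $\cdots\prec3\prec1\prec0\prec2\prec4\prec\cdots$.
Here $\bar z=z+1$ for even $z$, and $\bar z=z-1$ for odd $z$.
\end{compactenum}
In both cases $\oplus$ is commutative and associative with identity $0$, and
\begin{equation}\label{eq:axioms}
x\preceq y\implies x\oplus z\preceq y\oplus z,
\qquad\qquad
x\oplus\bar z\prec0\iff x\preceq z .
\end{equation}
We extend $\preceq$ by a least element $-\infty$ and a greatest element $+\infty$.
For vectors, $\preceq$ and $\prec$ are required in every coordinate.
The weight $w(\pi)$ of a path $\pi$ is the $\oplus$-sum of the weights of its edges.
A cycle is \emph{good} if its weight is $\succeq0$, and \emph{bad} otherwise.
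By~\eqref{eq:axioms}, cutting a good cycle out of a path does not increase its weight, and cutting
out a bad cycle does not decrease it. If all simple cycles of a graph are good, or all are bad, then
the same holds for all its cycles.
A \emph{good sink} is a node whose only outgoing edge is a loop of weight $0$. For a \emph{bad sink}
the loop has weight $\bar0$.

\smallskip\noindent{\bf Winning.}
Max \emph{wins} a node $u$ if he has a strategy $\sigma$ such that all cycles reachable from $u$ in
$G^\sigma$ are good. Min wins $u$ if she has a strategy $\tau$ such that all cycles reachable from
$u$ in $G^\tau$ are bad. We write $\WMax(w)$ and $\WMin(w)$ for the sets of nodes won.
For parity games these are the usual winning regions. In a sum game, Max wins exactly the nodes of
non-negative mean-payoff value.

\begin{theorem}\label{thm:known}
Let $(G,w)$ be a sum game or a parity game.
\begin{compactenum}
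\item \emph{\cite{EM79,EJ91}} The sets $\WMax(w)$ and $\WMin(w)$ partition $V$. There are
\emph{winning strategies} $\sigma$ of Max and $\tau$ of Min, meaning that in $G^\sigma$ no edge
leaves $\WMax(w)$ and all cycles inside it are good, and in $G^\tau$ no edge leaves $\WMin(w)$ and
all cycles inside it are bad.
\item \emph{\cite{OAIlp}, \cite[Theorem~1]{Comin26}} These sets and strategies can be computed
deterministically in time polynomial in the binary length of the game.
\end{compactenum}
\end{theorem}

\noindent{\bf Tree decompositions.}
A \emph{tree-decomposition} of $G$ is a tree whose vertices, the \emph{bags}, are labeled with subsets
of $V$. The two ends of each edge of $G$ must lie in a common bag, and the bags containing any given
node must form a non-empty subtree. The \emph{width} is the largest bag size minus one, and the
\emph{treewidth} of $G$ is the least possible width.
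The \emph{adhesion} of a tree edge is the intersection of its two bags.
We call a tree-decomposition \emph{$b$-regular} if it has constant width and constant degree, and the
union of any two adhesions has at most $b$ nodes. Throughout, $b\geq2$ is a constant.

\begin{lemma}\label{lem:regular}
If $G$ has $n$ nodes and treewidth at most a constant $t\geq1$, then a $2t$-regular
tree-decomposition with $O(n)$ bags can be computed in $O(n)$ time.
\end{lemma}
\begin{proof}
Compute a decomposition of width at most $t$ with $O(n)$ bags~\cite{Bodlaender96}, and contract the
tree edges between equal bags. Every adhesion now has at most $t$ nodes.
Root the tree, and group the children of each bag by their adhesion $A$.
Attach each group through a path of copies of $A$, with one child per copy.
The adhesions stay the same, and the degree becomes at most $2^{t+1}+1$.
\end{proof}

We consider three problems, each of which asks for an answer at every node.

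\smallskip\noindent{\bf The winner problem.}
Given a sum game or a parity game, compute $\WMin(w)$. After sorting and renumbering the priorities,
we may assume that they are at most $2|E|$.

\smallskip\noindent{\bf The ratio and mean-payoff value problems~\cite{EM79,BGHJ09}.}
Given weights $\wt:E\to\{-W,\dots,W\}$ and $\wt':E\to\{1,\dots,W'\}$, compute
$\nu^*(u)=\max_\sigma\min_C \wt(C)/\wt'(C)$. Here $\sigma$ ranges over the strategies of Max, and $C$
over the simple cycles reachable from $u$ in $G^\sigma$. The mean-payoff problem is the case $W'=1$.

\smallskip\noindent{\bf The minimum initial credit problem~\cite{BFLMS08}.}
Given $\wt:E\to\{-W,\dots,W\}$, compute the least $\En(u)\in\mathbb N\cup\{\infty\}$ such that Max can
ensure $\En(u)+\wt(\pi)\geq0$ for every prefix $\pi$ of the play from $u$.
Here both players may use the history of the play.

\smallskip\noindent{\bf Conventions.}
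We use a word RAM, assume $W\geq1$, and let hidden constants depend on $t$ and $b$.
We write $L\geq\max(2,\log n)$ for a bound on the bit length of the weights and of their sums along
paths without repeated edges. So $L=O(\log n)$ for parity games and $L=O(\log(nWW'))$ for the exact
weighted problems. The symbol $\Gamma$ stands for a factor of the form
\[
\Gamma=2^{O(\sqrt{\log n\cdot\log L}\,+\,\log L)} .
\]
We always have $\Gamma=(nWW')^{o(1)}$, and $\Gamma=n^{o(1)}$ if $L=n^{o(1)}$.

\section{Games with Few Terminals}\label{sec:compose}

In this section we solve a game of which only a few nodes are visible. The rest of the game is
accessed through questions to an oracle. Treewidth plays no role until Section~\ref{sec:winner}.

\smallskip\noindent{\bf Terminals and ports.}
Fix a set $Z\subseteq V$ of \emph{terminals}, and partition the outgoing edges of each terminal into
non-empty sets, called its \emph{ports}. The terminal is the \emph{source} of these ports.
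For a port $p$, a \emph{$p$-path} starts with an edge of $p$ and has no terminal as an intermediate
node. It is \emph{complete} if it ends in a terminal, and \emph{simple} if its intermediate nodes are
distinct. Each port comes with a set $X_p\subseteq Z$ of at most $b$ \emph{exits}, which contains the
last node of every complete $p$-path.

\smallskip\noindent{\bf Guarantees.}
A vector $z:X_p\to S\cup\{-\infty\}$ is a \emph{$w$-guarantee} of $p$ if Min has a strategy $\tau$,
selecting an edge of $p$ in case she owns its source, such that in $G^\tau$:
\begin{compactenum}
\item[(G1)] every cycle of non-terminals that is reached by a $p$-path is bad, and
\item[(G2)] every complete $p$-path $\pi$ that ends in $v$ has $w(\pi)\preceq z(v)$.
\end{compactenum}
In particular, $z(v)=-\infty$ says that Min avoids the exit $v$.

\begin{remark}\label{rem:guarantee}
Given (G1), it suffices to check (G2) for simple $p$-paths.
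A guarantee remains one if its entries are increased, or if edge weights are decreased.
\end{remark}

\noindent{\bf The oracle.}
To cover approximation as well, we work with two weight functions $w^-$ and $w^+$ on $G$. For exact
computation they are equal. The oracle accepts or rejects pairs $(p,z)$. We assume that it is
\emph{sound for $w^-$}, i.e., it accepts only $w^-$-guarantees, and \emph{complete for $w^+$}, i.e., it
accepts all $w^+$-guarantees.

For each port we are also given a set $\Sigma_p\subseteq S$ of fewer than $2^L$ elements that contains
$w^+(\pi)$ for every simple complete $p$-path $\pi$. It will always be an interval of integers, and is
not listed explicitly. We identify the elements of $\Sigma_p\cup\{\pm\infty\}$, in the order $\prec$,
with their ranks $0,1,\dots,|\Sigma_p|+1$.

\smallskip\noindent{\bf Schemes.}
A scheme is a certificate that mentions only terminals. A \emph{Max-scheme} $(A,\Pi,g)$ consists of
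\begin{compactenum}
\item a set $A\subseteq Z$;
\item a set $\Pi$ formed by one port of each terminal of Max in $A$, and all ports of each terminal of
Min in $A$;
\item a vector $g_p:X_p\to S\cup\{+\infty\}$ for each $p\in\Pi$.
\end{compactenum}
Its graph has an edge of weight $g_p(v)$ from the source of $p$ to $v$ for each finite entry $g_p(v)$.
We require that all these edges end in $A$, and that all cycles of this graph are good.
A \emph{Min-scheme} $(B,\Pi',h)$ is defined in the same way with the players exchanged, entries in
$S\cup\{-\infty\}$, and all cycles bad.

\begin{lemma}\label{lem:conflict}
Let $(A,\Pi,g)$ be a Max-scheme and $(B,\Pi',h)$ a Min-scheme with $A\cap B\neq\emptyset$.
Then $h_p\prec g_p$ for some port $p\in\Pi\cap\Pi'$.
\end{lemma}
\begin{proof}
Suppose not. Each $u\in A\cap B$ has a port $p\in\Pi\cap\Pi'$, because one scheme contains all its ports
and the other contains one. By assumption, $g_p(v)\preceq h_p(v)$ for some exit $v$.
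Both entries are then finite, so $v\in A\cap B$.
Repeating this step from $v$, we eventually close a cycle that belongs to the graphs of both schemes.
By~\eqref{eq:axioms} its $g$-weight is at most its $h$-weight. But the former is $\succeq0$ and the
latter is $\prec0$.
\end{proof}

Winning strategies $\sigma,\tau$ of a game $(G,w)$ \emph{induce} schemes as follows.
Let $A=Z\cap\WMax(w)$, and at a terminal of Max take the port that contains the edge selected by
$\sigma$. Let $g_p(v)$ be the least weight of a complete $p$-path to $v$ in $G^\sigma$, or $+\infty$ if
there is none. Symmetrically, let $B=Z\cap\WMin(w)$, and let $h_p(v)$ be the greatest weight of a
complete $p$-path to $v$ in $G^\tau$, or $-\infty$.

\begin{lemma}\label{lem:induced}
These definitions give a Max-scheme $(A,\Pi,g)$ and a Min-scheme $(B,\Pi',h)$ whose finite entries are
weights of simple complete $p$-paths. Moreover:
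\begin{compactenum}
\item for $p\in\Pi'$, the vector $h_p$ is a $w$-guarantee of $p$;
\item for $p\in\Pi$, no $w$-guarantee $z$ of $p$ satisfies $z\prec g_p$.
\end{compactenum}
\end{lemma}
\begin{proof}
Paths of $G^\sigma$ that start in $A$ stay in $\WMax(w)$, where all cycles are good.
Hence the least weights exist and are attained by simple $p$-paths, and the edges of the scheme end in
$A$. A cycle of the scheme expands to a cycle of $G^\sigma$ of the same weight, so it is good.
The Min-scheme is symmetric, and $\tau$ witnesses item~1.

For item~2, let $\tau'$ witness the guarantee $z$, and follow $\sigma$ and $\tau'$ from the source of
$p$. The first edge lies in $p$, whoever owns the source. No non-terminal repeats before a terminal is
reached, since the resulting cycle would be good by the choice of $\sigma$ and bad by (G1).
So we obtain a complete $p$-path $\pi$ to some exit $v$, and $g_p(v)\preceq w(\pi)\preceq z(v)$.
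\end{proof}

\noindent{\bf Dyadic roundings.}
For integers $a\geq0$ and $c\geq1$ define the following sets, of at most $L+1$ elements each:
\[
\up(a)=\{2^j(\lfloor a/2^j\rfloor+1)-1: 0\leq j\leq L\},\qquad
\down(c)=\{2^j\lfloor c/2^j\rfloor-1: 0\leq j\leq L,\ 2^j\leq c\}.
\]

\begin{lemma}\label{lem:dyadic}
If $0\leq a<c\leq2^L$, then some $z\in\up(a)\cap\down(c)$ satisfies $a\leq z<c$.
\end{lemma}
\begin{proof}
Let $2^j$ be the largest power of two that divides some $x\in\{a+1,\dots,c\}$.
This $x$ is the only multiple of $2^j$ in the range, as one of any two consecutive multiples is
divisible by $2^{j+1}$. So $x$ is both the least multiple of $2^j$ above $a$ and the greatest one not
above $c$. Take $z=x-1$.
\end{proof}

\noindent{\bf The model game.}
Our algorithm keeps, for each port $p$, a list $C_p$ of vectors that the oracle has accepted.
The lists define a \emph{model game}. It contains the terminals, with their original owners, a good
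sink, a bad sink, and the following nodes and edges.
\begin{compactenum}
\item For each port $p$ there is a node of Min, entered by an edge from the source of $p$.
From this node Min moves to the good sink, or to a node $(p,z)$ with $z\in C_p$.
\item The node $(p,z)$ belongs to Max. He moves to the bad sink, or to an exit $v$ with
$z(v)\neq-\infty$ along an edge of weight $z(v)$.
\end{compactenum}
Unspecified weights are $0$. The model has the same terminals, ports and exits as $G$, each port now
being a single edge. So its winning strategies also induce schemes, and Lemma~\ref{lem:conflict} applies
to a scheme of the model together with a scheme of $G$.
Inside the region of its player, a winning strategy does not move to the sink of the opponent.
Hence the schemes $(A,\Pi,g)$ and $(B,\Pi',h)$ induced in the model satisfy:
\begin{compactenum}
\item[(M1)] $h_p\in C_p$ for every $p\in\Pi'$;
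\item[(M2)] for every $p\in\Pi$ and $z\in C_p$ there is an exit $v$ with $g_p(v)\preceq z(v)$.
\end{compactenum}

\noindent{\bf Informal description of $\Compose$.}
In the model, Min can use only the guarantees that have been discovered, so the model favors Max.
Algorithm~\ref{algo:compose} repeatedly takes his certificate and tries to refute it, by asking about
all dyadic roundings of its vectors.

\begin{algorithm}
\small\DontPrintSemicolon
\caption{$\Compose$}\label{algo:compose}
\KwIn{Terminals $Z$ with their owners, $k$ ports with their sets $X_p$ and $\Sigma_p$, and an oracle}
\KwOut{A set $B\subseteq Z$}
Assign $C_p\leftarrow\emptyset$ for every port $p$\;
\For{$k(L+1)^b$ rounds}{
 Solve the model game, and compute the induced Max-scheme $(A,\Pi,g)$\;
 \ForEach{$p\in\Pi$ and $z$ with $z(v)\in\down(g_p(v))$ for all $v\in X_p$}{
  \lIf{the oracle accepts $(p,z)$}{insert $z$ in $C_p$}
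 }
}
\Return the set of terminals that Min wins in the model game\;
\end{algorithm}

\begin{lemma}\label{lem:sound}
The returned set $B$ satisfies $B\subseteq\WMin(w^-)$.
\end{lemma}
\begin{proof}
Otherwise, apply Lemma~\ref{lem:conflict} to the Max-scheme $g^*$ induced in $(G,w^-)$ and the
Min-scheme $h$ induced in the final model. We get a common port $p$ with $h_p\prec g^*_p$.
By (M1) the oracle has accepted $h_p$, so $h_p$ is a $w^-$-guarantee.
This contradicts item~2 of Lemma~\ref{lem:induced}.
\end{proof}

\begin{lemma}\label{lem:complete}
The returned set $B$ satisfies $Z\cap\WMin(w^+)\subseteq B$.
\end{lemma}
\begin{proof}
Fix a Min-scheme $(B^*,\Pi^*,h^*)$ induced in $(G,w^+)$. The entries of $h^*_p$ lie in
$\Sigma_p\cup\{-\infty\}$, so they have ranks. Define
\[
\mathcal U=\{(p,z): p\in\Pi^*\text{ and } z(v)\in\up(h^*_p(v))\text{ for all }v\in X_p\}.
\]
This set does not depend on the run of the algorithm, and $|\mathcal U|\leq k(L+1)^b$.

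Suppose that Max wins some $u\in B^*$ in the current model, and let $g$ be his induced scheme.
By Lemma~\ref{lem:conflict}, $h^*_p\prec g_p$ for a common port $p$.
Applying Lemma~\ref{lem:dyadic} in each coordinate gives a vector $z$ with
$h^*_p\preceq z\prec g_p$, with $(p,z)\in\mathcal U$, and with $z(v)\in\down(g_p(v))$ for all $v$.
Since $z\prec g_p$, property (M2) shows that $z\notin C_p$.
Since $z\succeq h^*_p$, the vector $z$ is a $w^+$-guarantee, by Lemma~\ref{lem:induced} and
Remark~\ref{rem:guarantee}. A round that starts from this model therefore asks about $(p,z)$, and adds
a new element of $\mathcal U$ to the lists.

Enlarging the lists only adds options for Min. So if Max wins some $u\in B^*$ in the final model, he won
it in every round. The rounds have then added $k(L+1)^b$ different elements of $\mathcal U$, and the
final model yields one more that is still missing. This contradicts the bound on $|\mathcal U|$.
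\end{proof}

Each round asks at most $k(L+1)^b$ questions. Hence the model always has size $(kL)^{O(1)}$, and by
Theorem~\ref{thm:known} it is solved in time $(kL)^{O(1)}$. We have proved the following.

\begin{theorem}\label{thm:compose}
Consider a game graph with terminals $Z$ and $k$ ports of at most $b$ exits each, and an oracle that is
sound for $w^-$ and complete for $w^+$. Algorithm $\Compose$ asks at most $k^2(L+1)^{2b}$ questions,
uses $(kL)^{O(1)}$ further time, and returns a set $B\subseteq Z$ with
$Z\cap\WMin(w^+)\subseteq B\subseteq\WMin(w^-)$.
\end{theorem}

\section{The Winner Problem}\label{sec:winner}

Let $G$ be given with a $b$-regular tree-decomposition of $O(n)$ bags, and assign each edge of $G$ to one
bag that contains both its ends. We first arrange the bags in a hierarchy. We then implement the oracle
of Section~\ref{sec:compose}, by recursion on large parts and by tables on small parts.

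\subsection{Pieces and completions}

\noindent{\bf Pieces.}
A \emph{piece} $P$ is a subtree of the decomposition that is joined to the remaining bags by at most two
tree edges. Its size $|P|$ is its number of bags. Its \emph{boundary} $\partial P$ is the union of the
adhesions of these tree edges, so $|\partial P|\leq b$. The other nodes in its bags are \emph{inner}.
An inner node occurs in no bag outside $P$, and hence all its edges are assigned to bags of $P$.

For $u\in\partial P$, the outgoing edges of $u$ that are assigned to bags of $P$ form a \emph{port of $P$},
provided that there are any. Its set of exits is $\partial P$, and its paths and guarantees are defined
with the inner nodes of $P$ as non-terminals.

\begin{lemma}\label{lem:split}
Every piece $P$ can be \emph{split} in $O(|P|)$ time, by removing one or two bags, into $O(1)$ pieces of
size at most $|P|/2$.
\end{lemma}
\begin{proof}
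Let $c$ be a centroid of $P$. If at most one tree edge leaves $P$, remove $c$.
Otherwise let $x,y$ be the bags at which the two edges leave, and let $c'$ be the bag common to the three
paths between $x$, $y$ and $c$. Remove $c$ and $c'$.
A component of $P-c'$ contains at most one of $x,y,c$. So it has at most two leaving edges, and only one
if it contains $c$. After the removal of $c$, every component has at most two.
The number of components is $O(1)$ because the degree is constant.
\end{proof}

We split the whole tree recursively until no bag is left. This takes $O(n\log n)$ time and gives a
\emph{hierarchy} of $O(n)$ pieces; from now on all pieces belong to it.
A piece without children has \emph{height} $1$, and the root has height $\eta=O(\log n)$.
Pieces of the same depth are disjoint, so $\sum_P|P|=O(n\log n)$, and sizes halve with each level, so
$\sum_P|P|^2=O(n^2)$.

The inner nodes of $P$ that lie in the bags removed by its split are the \emph{new nodes} of $P$.
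Each piece has $O(1)$ new nodes, and each node of $G$ is new for exactly one piece. Each node of
$\partial P$ is new for a proper ancestor of $P$.

\smallskip\noindent{\bf Completions.}
We turn a piece $P$ into a game in two ways, both called \emph{completions} of $P$.
Both keep the inner nodes with their outgoing edges, and give each boundary node a single new outgoing
edge.
\begin{compactenum}
\item For a set $B$ of nodes, in $H_P(B)$ a boundary node is a bad sink if it is in $B$, and a good sink
otherwise.
\item For a port $p$ of $P$ and a vector $z$, the game $H_P[p,z]$ has an extra \emph{start node}. It has
the same owner as the source of $p$, and a copy of each edge of $p$. A boundary node $v$ is a good sink if
$z(v)=-\infty$, and otherwise has an edge of weight $\overline{z(v)}$ to the start node.
\end{compactenum}
The weights of the new edges at the boundary do not depend on the weight function $w$ used on $G$.

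\begin{lemma}\label{lem:completion}
For every weight function $w$ and inner node $u$ of $P$:
\begin{compactenum}
\item if $u\in\WMin(w)$ and $\partial P\cap\WMin(w)\subseteq B$, then Min wins $u$ in $H_P(B)$;
\item if $u\in\WMax(w)$ and $\partial P\cap B\subseteq\WMin(w)$, then Max wins $u$ in $H_P(B)$.
\end{compactenum}
Moreover, Min wins the start node of $H_P[p,z]$ if and only if $z$ is a $w$-guarantee of $p$.
\end{lemma}
\begin{proof}
In the first two items, the player uses a winning strategy of $G$. It stays in that player's region, and so
it meets only sinks that are favorable to that player.

For the last statement fix a strategy of Min. A simple cycle reachable from the start node is of one of three
kinds: a cycle of inner nodes reached by a $p$-path; the loop at a reachable exit $v$ with $z(v)=-\infty$;
or a simple complete $p$-path $\pi$ to an exit $v$, followed by the edge of weight $\overline{z(v)}$.
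The second kind is good. By~\eqref{eq:axioms}, the third is bad exactly when $w(\pi)\preceq z(v)$.
Thus all these cycles are bad if and only if (G1) holds and (G2) holds for simple $p$-paths.
\end{proof}

\noindent{\bf Unfolding a piece.}
For $K\geq2$, the \emph{$K$-unfolding} of $P$ is obtained by splitting $P$, and continuing to split until
every remaining piece has size at most $|P|/K$.
Pieces whose sizes lie in a range $(x/2,x]$ are pairwise disjoint. Summing over $x=|P|,|P|/2,\dots$ shows
that $O(K)$ pieces are split. So there are $O(K)$ removed bags and $O(K)$ remaining pieces, and they can be
read off the hierarchy in $O(K)$ time.

An unfolding equips every completion $H$ of $P$ with terminals and ports.
The terminals are the nodes of $\partial P$, the nodes of the removed bags, and the start node if there is
one. The non-terminals are exactly the inner nodes of the remaining pieces, and the boundary nodes of these
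pieces are terminals.
At each terminal, the outgoing edges of $H$ that are assigned to a remaining piece $Q$ form a port of $Q$,
or a copy of one at the start node. This port has the same guarantees in $H$ as in $G$.
Every other outgoing edge of a terminal ends in a terminal, and we make it a port of its own with one exit.
There are $O(K)$ ports in total.

\subsection{The algorithm}

\noindent{\bf Parameters.}
The algorithm takes a number $s\geq1$. A piece is \emph{small} if $|P|<s$ and \emph{large} otherwise.
It also takes weight functions $w_0\preceq w_1\preceq\dots\preceq w_\eta$ on $G$, and for each small piece
$P$ a sorted list $\Lambda_P\subseteq S$ of $O(L)$-bit numbers, called its \emph{grid}.
If $P$ has height $i$, we require for every port $p$ of $P$ and every simple complete $p$-path $\pi$ that
\begin{equation}\label{eq:grid}
w_{i-1}(\pi)\preceq\lambda\preceq w_i(\pi)\quad\text{for some }\lambda\in\Lambda_P .
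\end{equation}
For exact computation all $w_i$ are equal, and~\eqref{eq:grid} says that $\Lambda_P$ contains the weights of
these paths. Finally, let $K=2^{\lceil\sqrt{\log n\cdot\log L}\,\rceil}$.

\smallskip\noindent{\bf Method $\Solve(P,H)$.}
Let $H$ be a completion of a piece $P$ of height $i$. Take the $K$-unfolding of $P$ if $P$ is large, and the
$2$-unfolding if $P$ is small. Run $\Compose$ on $H$ with $w^-=w_0$ and $w^+=w_{i-1}$, and return its output.
The oracle is as follows.
\begin{compactenum}
\item For a port of a remaining piece $Q$, call $\Test(Q,p,z)$. As $\Sigma_p$ use an integer interval that
contains all weights of paths of $G$ without repeated edges.
\item Any other port is a single edge $e$. Accept $z$ if $w_0(e)\preceq z$, and use $\Sigma_p=\{w_{i-1}(e)\}$.
\end{compactenum}

\smallskip\noindent{\bf Tables.}
Let $Q$ be small, let $p$ be a port of $Q$, and write $\Lambda^-=\Lambda_Q\cup\{-\infty\}$.
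The table of $p$ has one entry for each assignment $y$ of values in $\Lambda^-$ to all exits but the last.
Call $\lambda\in\Lambda^-$ \emph{successful} for $y$ if $\Solve(Q,H_Q[p,(y,\lambda)])$ contains the start node.
If the greatest element of $\Lambda^-$ is not successful, the entry is empty. Otherwise, binary search finds a
successful $\lambda$ that equals $-\infty$ or has an unsuccessful predecessor, and the entry stores it.

\smallskip\noindent{\bf Method $\Test(Q,p,z)$.}
If $Q$ is large, accept if $\Solve(Q,H_Q[p,z])$ contains the start node.
If $Q$ is small, round each entry of $z$ down to $\Lambda^-$, obtaining a vector $(y,\lambda')$.
Accept if the entry of $y$ stores a value $\lambda\preceq\lambda'$.

\smallskip
Algorithm~\ref{algo:winners} builds the tables from the bottom up and then decides the nodes from the top down.

\begin{algorithm}
\small\DontPrintSemicolon
\caption{$\Winners$}\label{algo:winners}
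\KwIn{A game graph $G$ with its hierarchy, the number $s$, the functions $w_i$, and the grids}
\KwOut{A set $B\subseteq V$}
\lForEach{small piece $Q$, children before parents}{build the tables of the ports of $Q$}
Assign $B\leftarrow\emptyset$\;
\ForEach{piece $P$, parents before children}{
 Insert in $B$ the new nodes of $P$ that belong to $\Solve(P,H_P(B))$\;
}
\Return $B$\;
\end{algorithm}

\begin{lemma}\label{lem:test}
Let $P$ be a piece of height $i$.
\begin{compactenum}
\item $\Solve(P,H)$ returns only terminals that Min wins in $H$ under $w_0$, and it returns all terminals that
she wins under $w_{i-1}$.
\item $\Test(P,\cdot,\cdot)$ is sound for $w_0$ and complete for $w_i$.
\end{compactenum}
\end{lemma}
\begin{proof}
We use induction on $i$. A remaining piece of an unfolding of $P$ has height $j\leq i-1$, and every
$w_{i-1}$-guarantee is a $w_j$-guarantee by Remark~\ref{rem:guarantee}.
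So the oracle of $\Solve$ is sound for $w_0$ and complete for $w_{i-1}$ on the ports of these pieces.
For the other ports this is immediate. Item~1 follows from Theorem~\ref{thm:compose}.

If $P$ is large, item~2 follows from item~1, Lemma~\ref{lem:completion} and Remark~\ref{rem:guarantee}.
Let $P$ be small. By item~1 and Lemma~\ref{lem:completion}, a stored vector $(y,\lambda)$ is a $w_0$-guarantee.
An accepted vector dominates a stored one, which gives soundness.

For completeness, let $z$ be a $w_i$-guarantee witnessed by $\tau$, and let $\hat z=(y,\lambda')$ be its rounding.
Consider a simple complete $p$-path $\pi$ of $G^\tau$ that ends in $v$. By~\eqref{eq:grid}, some grid point lies
between $w_{i-1}(\pi)$ and $w_i(\pi)\preceq z(v)$. Hence $w_{i-1}(\pi)\preceq\hat z(v)$.
Cycles that are bad under $w_i$ are bad under $w_{i-1}$, so $\hat z$ is a $w_{i-1}$-guarantee.
By item~1, every $\lambda\succeq\lambda'$ is successful for $y$.
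The entry of $y$ is therefore not empty and stores a value $\preceq\lambda'$, and $z$ is accepted.
\end{proof}

\begin{lemma}\label{lem:winners}
$\Winners$ returns a set $B$ with $\WMin(w_\eta)\subseteq B\subseteq\WMin(w_0)$.
\end{lemma}
\begin{proof}
We show by induction along the second loop that both inclusions hold on the new nodes of the processed pieces.
When $P$ is processed, they hold on $\partial P$. Let $u$ be a new node of $P$; it is a terminal of the unfolding.
If $u\in\WMin(w_\eta)$, then by Lemma~\ref{lem:completion} Min wins $u$ in $H_P(B)$ under $w_\eta$, and hence
under every $w_i$. By Lemma~\ref{lem:test}, $u$ is inserted.
If $u\in\WMax(w_0)$, then Max wins $u$ in $H_P(B)$ under $w_0$, and $u$ is not inserted.
\end{proof}

\begin{lemma}\label{lem:time}
$\Winners$ runs in time
\[
\Gamma\cdot(n/s)^2\;+\;L^{O(1)}\cdot\Big(n+\sum_{P\text{ small}}(|\Lambda_P|+1)^{b-1}\Big),
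\]
and the first term is absent if all pieces are small.
\end{lemma}
\begin{proof}
On a small piece, $\Test$ takes $L^{O(1)}$ time. So does $\Solve$, because a $2$-unfolding has $O(1)$ ports.
Each table entry needs $O(L)$ calls to $\Solve$. This accounts for the second term.

Let $T(N)$ bound the time of $\Solve$ and $\Test$ on pieces of size at most $N$.
By Theorem~\ref{thm:compose}, there is a constant $C$ such that for $N\geq s$
\[
T(N)\leq CK^2L^{2b}\cdot T(N/K)+(KL)^{C}.
\]
After $r=\lfloor\log_K(N/s)\rfloor+1$ steps the size is below $s$. Hence
\[
T(N)\leq (CK^2L^{2b})^{r}\cdot(KL)^{O(1)}\leq (N/s)^2\cdot(CL^{2b})^{r}\cdot(KL)^{O(1)}=(N/s)^2\cdot\Gamma ,
\]
where the last step uses $r\log L=O(\log L+\log n\cdot\log L/\log K)$ and the choice of $K$.
Summing over the large pieces, with $\sum_P|P|^2=O(n^2)$, gives the first term.
\end{proof}

\subsection{Exact solution}

It remains to choose $s$ so that the tables and the recursion cost the same.

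\begin{lemma}\label{lem:balance}
Let a game $(G,w)$ be given with a $b$-regular tree-decomposition of $O(n)$ bags. Let $\alpha\geq1$ be a constant
and let $U\geq1$. Suppose that for every piece $P$ we can list $O(|P|^\alpha U)$ values, in $L^{O(1)}$ time each,
that include the weights of all simple complete paths of its ports. Put $\gamma=\alpha(b-1)+1$.
Then the winner problem can be solved in time
\[
\Gamma\cdot\min\big\{n^2,\ (nU^{1/\alpha})^{2-2/\gamma}\big\}.
\]
\end{lemma}
\begin{proof}
Run $\Winners$ with all $w_i=w$, using the sorted lists as grids. By Lemma~\ref{lem:winners} it returns $\WMin(w)$.
Let $s_0=(n/U^{b-1})^{1/\gamma}$, so that $(n/s_0)^2=(nU^{1/\alpha})^{2-2/\gamma}$.
If $s_0\leq1$, take $s=1$. Then no piece is small, and the time is $\Gamma n^2$.
Otherwise take $s=s_0$. Since $\gamma\geq2$, the sum in Lemma~\ref{lem:time} is at most a constant times
\[
U^{b-1}\sum_{P\text{ small}}|P|^{\gamma-1}\;\leq\; U^{b-1}s^{\gamma-2}\sum_P|P|\;=\;O\big((n/s)^2\log n\big),
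\]
and also $n\leq(n/s)^2$. The time is $\Gamma(n/s)^2$.
\end{proof}

\begin{remark}\label{rem:exceptional}
A simple $p$-path uses no edge twice. So $O(1)$ \emph{exceptional} edges with arbitrary weights enlarge the lists by
only a constant factor: we combine each listed value with every subset of these edges.
\end{remark}

A piece $P$ holds $O(|P|)$ edges. In a parity game, the weight of a path in $P$ is the priority of one of these edges.
In a sum game, the weight of a simple $p$-path is an integer of magnitude $O(|P|W)$.
We apply Lemmas~\ref{lem:regular} and~\ref{lem:balance} with $b=2t$, $\alpha=1$, and $U=1$ or $U=W$, respectively.

\begin{theorem}\label{thm:winner}
Let $G$ be a game graph with $n$ nodes and treewidth at most a constant $t\geq1$. The winner problem on $G$ can be solved
\begin{compactenum}
\item in time $n^{2-1/t+o(1)}$ for parity games with any number of priorities; and
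\item in time $\Gamma\cdot\min\{n^2,(nW)^{2-1/t}\}$ for sum games with weights of magnitude at most $W$.
\end{compactenum}
\end{theorem}

\begin{remark}
For parity games and for polynomially bounded weights, the polynomial-time solver of Theorem~\ref{thm:known} can be
replaced by a quasi-polynomial one~\cite{CJKLS17,OAIquasi}. With $K=2^{\lceil(\log n)^{1/3}\rceil}$, each model game is
then solved in time $2^{O((\log n)^{2/3})}$, and the factor $(CL^{2b})^r$ is still $n^{o(1)}$.
\end{remark}

\section{The Ratio and Mean-payoff Value Problems}\label{sec:value}

We reduce the value problems to winner problems. For integers $j$ and $q>0$, the definition of $\nu^*$ gives
\begin{equation}\label{eq:threshold}
\nu^*(u)\geq j/q\iff\text{Max wins $u$ in the sum game with weights } q\cdot\wt-j\cdot\wt' .
\end{equation}

\subsection{Exact solution}

\noindent{\bf Solution overview.}
The weights in~\eqref{eq:threshold} are large even when $W=W'=1$. However, Lemma~\ref{lem:balance} depends on the number
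of different path weights, and this number remains small. Since the nodes can have many different values, we search for
each value inside a single piece.

\begin{theorem}\label{thm:value}
Let $G$ be a game graph with $n$ nodes and treewidth at most a constant $t\geq1$. The ratio value problem on $G$ can be
solved in time $\Gamma\cdot\min\{n^2,(n^2WW')^{1-1/(4t-1)}\}$. For the mean-payoff value problem the same bound holds with $W'=1$.
\end{theorem}
\begin{proof}
We process the pieces with parents before children. When $P$ is processed, the values on $\partial P$ are known, and we
compute the value of each new node $u$ of $P$.

The value $\nu^*(u)$ is a fraction in $[-W,W]$ with denominator at most $nW'$. Two such fractions differ by at least $1/q$,
where $q=(nW')^2$. So $\nu^*(u)$ is determined by the greatest integer $j$ with $\nu^*(u)\geq j/q$, and it can be recovered
from $j$ by continued fractions in $L^{O(1)}$ time~\cite{KM03}. Binary search finds $j$ with $O(L)$ tests.

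To test an integer $j$, let $B=\{v\in\partial P:\nu^*(v)<j/q\}$, and consider $H_P(B)$ with the weights $q\cdot\wt-j\cdot\wt'$.
By~\eqref{eq:threshold} and Lemma~\ref{lem:completion}, Max wins $u$ in this game if and only if $\nu^*(u)\geq j/q$.
The subtree $P$ is a $2t$-regular tree-decomposition of this game.
We treat the $O(1)$ loops at the boundary as exceptional edges (Remark~\ref{rem:exceptional}).
Apart from them, a simple path of a port of a piece $Q$ has weight $qx-jy$, for integers $x$ and $y$ of magnitudes
$O(|Q|W)$ and $O(|Q|W')$. So Lemma~\ref{lem:balance} applies with $\alpha=2$, $U=WW'$ and $\gamma=4t-1$, and a test takes time
$\Gamma\cdot\min\{|P|^2,(|P|^2WW')^{1-1/(4t-1)}\}$.

In both expressions the exponent of $|P|$ is at least $1$, and the pieces of each of the $O(\log n)$ depths are disjoint.
Summing over all pieces gives the claimed bound.
\end{proof}

\subsection{Approximating the values}

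We now give tables to all pieces, and keep the tables small by using a geometric grid. The rounding at each height of the
hierarchy is absorbed by a slight increase of the weights.

\begin{lemma}\label{lem:gap}
Let $(G,w)$ be a sum game with $n$ nodes, treewidth at most a constant $t\geq1$, and weights of magnitude at most $M$.
Let $0<\delta<1$. In time $n\,\delta^{-(2t-1)}\log^{O(1)}(nM/\delta)$ we can compute a set $B$ such that Min wins every node
of $B$ under $w$, and Max wins every other node under the weights $w+\delta|w|$.
\end{lemma}
\begin{proof}
Let $D=\lceil\eta/\delta\rceil$ and $w_i=Dw+i|w|$ for $0\leq i\leq\eta$. These functions increase with $i$, satisfy
$|w_i|\leq2D|w|$, and allow $L=O(\log(nM/\delta))$. Choose $s$ so large that every piece is small, and give every piece the grid
\[
\Lambda=\{a\cdot2^j: a,j\in\mathbb Z,\ |a|\leq4D,\ 0\leq j\leq L\}.
\]
To verify~\eqref{eq:grid}, let $x=w_{i-1}(\pi)$. If $|x|\leq4D$, then $x\in\Lambda$.
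Otherwise take $j$ with $2D\leq|x|/2^j<4D$, and round $x$ up to a multiple $\lambda$ of $2^j$. Then $\lambda\in\Lambda$, and
\[
x\;\leq\;\lambda\;\leq\; x+\frac{|x|}{2D}\;\leq\; x+\sum_{e\in\pi}|w(e)|\;=\;w_i(\pi).
\]
Let $B$ be the output of $\Winners$. Since $w_0=Dw$ and $w_\eta\leq D(w+\delta|w|)$, Lemma~\ref{lem:winners} gives both
properties of $B$. The time bound follows from Lemma~\ref{lem:time} with $b=2t$, as there are $O(n)$ pieces and $|\Lambda|=O(DL)$.
\end{proof}

\begin{theorem}\label{thm:approx}
Let $G$ be a game graph with $n$ nodes and treewidth at most a constant $t\geq1$, let $\wt\geq0$, and let $0<\epsilon<1$.
In time $n\,\epsilon^{-2t}\log^{O(1)}(nWW'/\epsilon)$ we can compute, for every node $u$, a number $\nu(u)$ with
$\nu^*(u)\leq\nu(u)\leq(1+\epsilon)\,\nu^*(u)$.
\end{theorem}
\begin{proof}
Let $\delta=\epsilon/8$ and $A=\lceil1/\delta\rceil$. Consider the numbers $a\cdot2^j$ with integers $A\leq a<2A$ and
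$j\in\mathbb Z$. Let $\theta_0<\dots<\theta_r$ be a shortest run of consecutive such numbers with $\theta_0\leq1/(nW')$ and
$\theta_r\geq2W$. Then $\theta_{i}\leq(1+\delta)\theta_{i-1}$ and $r=O(\delta^{-1}\log(2nWW'))$.

For each $i$, apply Lemma~\ref{lem:gap} to $w=\wt-\theta_i\wt'$, scaled to integers, and let $B_i$ be the result.
If $u\in B_i$, then $\nu^*(u)<\theta_i$ by~\eqref{eq:threshold}.
Since $\wt\geq0$, we have $w+\delta|w|\leq(1+\delta)\wt-(1-\delta)\theta_i\wt'$.
So if $u\notin B_i$, then $\nu^*(u)\geq\theta_i(1-\delta)/(1+\delta)$. In particular $B_r=V$, because all values are at most $W$.

For a node $u$, let $i$ be the least index with $u\in B_i$. If $i=0$, then $0\leq\nu^*(u)<1/(nW')$, so $\nu^*(u)=0$ and we
output $0$. Otherwise we output $\theta_i$. As $u\notin B_{i-1}$, we get
\[
\nu^*(u)<\theta_i\leq\frac{(1+\delta)^2}{1-\delta}\,\nu^*(u)\leq(1+\epsilon)\,\nu^*(u).
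\]
The running time is that of $r+1$ applications of Lemma~\ref{lem:gap}.
\end{proof}

Adding $W$ to every weight of a mean-payoff game makes the weights non-negative and shifts every value by $W$, into the range
$[0,2W]$. Theorem~\ref{thm:approx} with $\epsilon/2$ then gives the following.

\begin{corollary}\label{cor:additive}
In a mean-payoff game with $n$ nodes, treewidth at most a constant $t\geq1$, and weights of magnitude at most $W$, all values can
be computed up to an additive error $\epsilon W$ in time $n\,\epsilon^{-2t}\log^{O(1)}(nW/\epsilon)$.
\end{corollary}

\section{The Minimum Initial Credit Problem}\label{sec:credit}

We use two standard facts about energy games~\cite{BFLMS08,BCDGR11}. First, every finite credit is at most $nW$.
Second, Max has a strategy $\sigma$ such that
\begin{equation}\label{eq:energy}
\En(x)+\wt(x,y)\geq\En(y)\qquad\text{for every edge $(x,y)$ of $G^\sigma$ with $\En(x)<\infty$.}
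\end{equation}

\noindent{\bf The restart game.}
The credit constrains the prefixes of a play, whereas the winner problem concerns cycles. To connect the two, we let Min turn any
prefix into a cycle. Fix a piece $P$, an inner node $u$ of $P$, and a credit $c\geq0$, and suppose that the credits on $\partial P$
are known. The sum game $R(P,u,c)$ contains the inner and boundary nodes of $P$ and a new node $\rho$, and is built as follows.
\begin{compactenum}
\item Each edge $e=(x,y)$ that leaves an inner node is replaced by a new node $m_e$ of Min, an edge $(x,m_e)$ of weight $\wt(e)$,
and edges $(m_e,y)$ and $(m_e,\rho)$ of weight $0$.
\item A boundary node $v$ is a bad sink if $\En(v)=\infty$. Otherwise its only outgoing edge leads to $\rho$ and has weight $-\En(v)$.
\item The only outgoing edge of $\rho$ leads to $u$ and has weight $c$.
\end{compactenum}

\begin{lemma}\label{lem:restart}
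Max wins $u$ in $R(P,u,c)$ if and only if $\En(u)\leq c$.
\end{lemma}
\begin{proof}
Assume $\En(u)\leq c$, and let Max use the strategy from~\eqref{eq:energy}.
Put $\varphi=\En$ on the nodes of $G$, $\varphi(m_{(x,y)})=\En(y)$, and $\varphi(\rho)=0$.
Checking the three kinds of edges shows that $\varphi$ is finite on all nodes reachable from $u$, and that every reachable edge
$(x,y)$ has weight at least $\varphi(y)-\varphi(x)$. Hence every reachable cycle has non-negative weight.

Conversely, let Max win $u$ with a strategy $\sigma'$, and let him follow it in $G$ until the play reaches $\partial P$.
Up to that moment, every non-empty prefix $\pi$ can be closed through $\rho$ to a reachable cycle of weight $\wt(\pi)+c$, so
$c+\wt(\pi)\geq0$. Suppose that $\pi$ ends in a boundary node $v$. Then $v$ is not a bad sink, and the cycle through $v$ and $\rho$
shows that $c+\wt(\pi)\geq\En(v)$. Max thus arrives at $v$ with enough energy to continue forever. Therefore $\En(u)\leq c$.
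\end{proof}

\begin{theorem}\label{thm:credit}
Let $G$ be a game graph with $n$ nodes, treewidth at most a constant $t\geq1$, and weights of magnitude at most $W$.
The minimum initial credit problem on $G$ can be solved in time $\Gamma\cdot\min\{n^2,(nW)^{2-2/(2t+1)}\}$.
\end{theorem}
\begin{proof}
We process the pieces with parents before children. For each new node $u$ of $P$ we find $\En(u)$ by binary search over
$c\in\{0,\dots,nW\}$, using Lemma~\ref{lem:restart}. If the test fails for $c=nW$, then $\En(u)=\infty$.

To obtain a tree-decomposition of $R(P,u,c)$, take $P$, add $\rho$ to every bag, and add each $m_e$ to the bag to which $e$ is
assigned. The width stays constant and each adhesion gains only $\rho$, so this decomposition is $(2t+1)$-regular.
All but $O(1)$ edges have weights of magnitude at most $W$.
By Remark~\ref{rem:exceptional}, Lemma~\ref{lem:balance} applies with $\alpha=1$, $U=W$ and $\gamma=2t+1$.
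A test therefore takes time $\Gamma\cdot\min\{|P|^2,(|P|W)^{2-2/(2t+1)}\}$.
There are $O(L)$ tests per piece, and summing over the pieces as in Theorem~\ref{thm:value} completes the proof.
\end{proof}

An optimal strategy of Max follows from the credits in linear time: at each of his nodes of finite credit, he selects an edge that
satisfies the inequality in~\eqref{eq:energy}.

\end{document}
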